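\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}_2}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of nonuniqueness for the Euler equations]{A short proof of nonuniqueness for the Euler equations with vorticity in a Lorentz space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bru\`e and Colombo constructed a nonzero finite energy solution of the two dimensional Euler equations which starts from rest and has vorticity in the Lorentz space $L^{1,\infty}$. We give a short proof of their theorem, in the stronger form in which the distributional vorticity is continuous in time with values in $L^1$. Each perturbation is a single bump of fixed shape running along a line of irrational slope, and the error is cancelled by equidistribution.
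\end{abstract}

\maketitle

\section{Introduction}

This note concerns the incompressible Euler equations
\begin{equation}\label{EU}
\begin{cases}
\partial_t u+\dv(u\otimes u)+\nabla p=0\\
\dv u=0
\end{cases}
\qquad\text{in }[0,1]\times\TT^2,
\end{equation}
where $\TT^2=\RR^2/\ZZ^2$. Solutions are understood in the sense of distributions, the first equation being tested against divergence-free fields. Smooth solutions transport their vorticity $\omega=\curl u$, and Yudovich \cite{Yud} proved that solutions with bounded vorticity are determined by their initial datum. Bru\`e and Colombo \cite[Theorem 1.1]{BC} showed that uniqueness is lost, even for the zero datum, if the vorticity is only required to lie in $L^{1,\infty}$. Our purpose is to give a simple proof of their result, in the following form.

\begin{theorem}\label{thm:main}
The system \eqref{EU} has a solution $u\in C^0([0,1];L^2(\TT^2))$, not identically zero, such that
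\begin{itemize}
\item[(i)] the distributional vorticity $\omega=\curl u$ belongs to $C^0([0,1];L^1(\TT^2))$, and hence to $C^0([0,1];L^{1,\infty}(\TT^2))$;
\item[(ii)] $u(0,\cdot)=0$.
\end{itemize}
\end{theorem}

The proof in \cite{BC} uses the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS09,DLS13}. Its building blocks are periodic bundles of jets with many different sizes and speeds, kept apart by a combinatorial argument. Buck and Modena \cite{BM} obtained nonuniqueness in $\RR^2$ with vorticity in the Hardy spaces $H^p$, $2/3<p<1$. They also pointed out that the vorticity in \cite{BC} is a limit in $L^{1,\infty}$, a space which does not embed into distributions. This issue does not arise in Theorem \ref{thm:main}.

The work closest to ours is that of Bru\`e, Colombo and Kumar \cite{BCK}, who reached vorticity in $L^p$ for some $p>1$; thus the improvement from $L^{1,\infty}$ to $L^1$ is due to them. They move a truncated Lamb--Chaplygin dipole along long closed orbits, and they remark that jets would suffice for $p=1$. Their scheme has been adapted to the plane, with $L^1$ bounds on the vorticity and again with the dipole, in the recent works \cite{Li,VS} on vortex sheets.

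A different line of research goes back to the nonuniqueness theorem of Vishik \cite{Vis} for the forced equations. The preprints \cite{Choi,HQSZ} (see also \cite{Coi}) present unforced examples in $\RR^2$ with vorticity in $L^p$, for any finite $p$. Those solutions transport their vorticity, so they cannot start from rest.

\subsection{Strategy of proof}
As usual, we pass to the limit in smooth solutions of the Euler--Reynolds system
\begin{equation}\label{ER}
\begin{cases}
\partial_t u+\dv(u\otimes u)+\nabla p=\dv R\\
\dv u=0
\end{cases}
\end{equation}
whose errors $R$ tend to zero in $L^1$. Following Nash \cite{Nash}, we remove one rank-one piece $a(t,x)\,\xi\otimes\xi$ of the error at a time, so that different building blocks never have to avoid each other. Suppose for this discussion that $a>0$ and $\int a\,dx=1$. The main part of the perturbation is
\[
\frac1{r(t)}V\Big(\frac{x-X(t)}{r(t)}\Big),\qquad \dot X=\frac{c\,\xi}{r},\qquad r=\frac{a(t,X)}{n},\qquad n\gg1 ,
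\]
where $V$ is an approximate travelling wave with speed $c$. Neither the $L^2$ norm of this field nor the $L^1$ norm of its curl depends on $r$. The bump is slow where $a$ is large, so its quadratic self-interaction reproduces $a\,\xi\otimes\xi$ on average in time. This mechanism, together with the use of a time corrector for the deviation from the average, is taken from \cite{BCK}. Three observations make it short to carry out.

\begin{enumerate}
\item It is enough to reduce the error by a fixed factor. Hence $V$ need only be a travelling wave up to a fixed accuracy, and one compactly supported profile, written down in a line, serves for the whole iteration. It is an intermittent jet \cite{BCV} with its temporal corrector \cite{BV}, in the planar form of \cite{BC,CL}, with the aspect ratio frozen.
\item If $\xi$ has irrational slope, the averaging follows from Weyl's proof of equidistribution \cite{Weyl}. There is no need to freeze $a$ on short time intervals, to close the orbits, or to switch the bump on and off repeatedly.
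\item The force left over by the bump is bounded in $L^1$ and tends weakly to zero, and nothing more has to be known about it. Its high modes are the divergence of a small tensor. Its finitely many low modes are removed by integrating them in time. This replaces the auxiliary building block of \cite{BCK}.
\end{enumerate}
As a result, each step is completed by sending the single parameter $n$ to infinity, and no rate of convergence is needed. Besides elementary facts on Fourier series and on the Green function of $\TT^2$, the proof uses only the boundedness of the Leray projection on $L^{3/2}$.

\begin{remark}
The smooth approximations $u_q$ built below have $\curl u_q\to\omega$ in $C^0(L^1)$. By the weak type $(1,1)$ estimate for singular integrals, $\nabla u_q$ is then a Cauchy sequence in $C^0(L^{1,\infty})$. So the conclusion also holds in the approximation sense of \cite{BC}. On the other hand, our argument is qualitative and does not recover the exponent $p>1$ of \cite{BCK}.
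\end{remark}

\section{Iteration and Euler--Reynolds system}

For a function on $[0,1]\times\TT^2$ we write $\|f\|_p:=\sup_t\|f(t,\cdot)\|_{L^p(\TT^2)}$. Matrices carry the Euclidean norm, and $\Sym$ is the space of symmetric $2\times2$ matrices. We call $(u,R)$ a \emph{subsolution} if $u$ and $R$ are smooth on $[0,1]\times\TT^2$ and vanish for $t$ near $0$, $R$ takes values in $\Sym$, and \eqref{ER} holds for some smooth $p$. A unit vector $\xi$ is \emph{irrational} if $k\cdot\xi\ne0$ for all $k\in\ZZ^2\setminus\{0\}$.

The basic step adds to the error, almost exactly, a prescribed positive rank-one tensor.

\begin{propos}\label{prop:step}
There is a constant $M$ with the following property. Let $(u,R)$ be a subsolution, $\xi$ an irrational unit vector and $\eps>0$. Let $b:[0,1]\times\TT^2\to(0,\infty)$ and $\chi:[0,1]\to[0,1]$ be smooth, with $\chi=0$ near $0$. Then there is a subsolution $(\tilde u,\tilde R)$ such that
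\begin{itemize}
\item[(i)] $\|\tilde R-R-\chi^2b\,\xi\otimes\xi\|_1\le\frac1{48}\|b\|_1$;
\item[(ii)] $\|\tilde u-u\|_2+\|\curl(\tilde u-u)\|_1\le M\|b\|_1^{1/2}$;
\item[(iii)] $\|\tilde u-u\|_1\le\eps$.
\end{itemize}
\end{propos}

\begin{proof}[Proof of Theorem \ref{thm:main} given Proposition \ref{prop:step}]
\emph{Step 1: halving the error.} Let $(u,R)$ be a subsolution with $\|R\|_1\le\delta$, where $\delta>0$, and let $\eps>0$. We claim that there is a subsolution $(u',R')$ with
\begin{equation}\label{stage}
\|R'\|_1\le\frac\delta2,\qquad \|u'-u\|_2+\|\curl(u'-u)\|_1\le9M\delta^{1/2},\qquad\|u'-u\|_1\le\eps .
\end{equation}
Fix unit vectors $\xi_1,\xi_2,\xi_3$ at mutual angles $2\pi/3$. All three are irrational once we rotate them by an angle outside a countable set. The functionals $L_j(A):=\frac43\,\xi_j\cdot A\xi_j-\frac13\tr A$ satisfy $L_j(\xi_i\otimes\xi_i)=\delta_{ij}$, so that
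\[
A=\sum_{j=1}^3L_j(A)\,\xi_j\otimes\xi_j\quad\text{for all }A\in\Sym,\qquad |L_j(A)|\le2|A|,\qquad L_j(I)=\tfrac23 .
\]
Set $\theta:=(|R|^2+\delta^2)^{1/2}$ and $b_j:=L_j(3\theta I-R)=2\theta-L_j(R)$. Then $b_j$ is smooth and $0<b_j\le4\theta$, whence $\|b_j\|_1\le8\delta$. Since $R$ vanishes for $t$ near $0$, we can choose $\chi$ as in Proposition \ref{prop:step} with $\chi^2R=R$. This gives
\[
R+\sum_{j=1}^3\chi^2b_j\,\xi_j\otimes\xi_j=3\chi^2\theta I .
\]
Apply Proposition \ref{prop:step} three times in succession, with $(\xi_j,b_j)$ for $j=1,2,3$ and with $\eps/3$. The outcome is a subsolution $(u',\,3\chi^2\theta I+R')$ with $\|R'\|_1\le3\cdot8\delta/48=\delta/2$. The other two bounds in \eqref{stage} hold because $3\sqrt8\le9$. Moving $3\chi^2\theta$ into the pressure proves the claim.

\emph{Step 2: conclusion.} Take a smooth function $\zeta(t)$ which vanishes near $0$ and has $\zeta(1)=1$. The pair
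\[
u_0:=\zeta(t)\sin(2\pi x_2)\,e_1,\qquad R_0:=-\frac{\zeta'(t)}{2\pi}\cos(2\pi x_2)\,(e_1\otimes e_2+e_2\otimes e_1)
\]
is a subsolution. For $q=0,1,\dots$ obtain $(u_{q+1},R_{q+1})$ from $(u_q,R_q)$ by Step 1, with $\delta=2^{-q}\|R_0\|_1$ and $\eps=2^{-q-2}$. By \eqref{stage}, $u_q$ converges in $C^0(L^2)$ to some $u$, $\curl u_q$ converges in $C^0(L^1)$, and $R_q\to0$ in $C^0(L^1)$. Therefore $u$ solves \eqref{EU}, and its distributional curl is the limit of $\curl u_q$. Moreover $u(0,\cdot)=0$, since this holds for each $u_q$. Finally, $\|u-u_0\|_1\le1/2$ while $\|u_0(1,\cdot)\|_{L^1}=2/\pi>1/2$, so $u(1,\cdot)\neq0$.
\end{proof}

It remains to prove Proposition \ref{prop:step}. After two lemmas in Section \ref{sec:prelim}, we construct the moving bump in Section \ref{sec:blocks}. The new velocity is defined in Section \ref{sec:pert} and the new error in Section \ref{sec:error}.

\section{Preliminary lemmas}\label{sec:prelim}

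\subsection{Leray projection and anti-divergence}
Let $G$ be the Green function of the torus, $\Delta G=\delta_0-1$, and write $\Delta^{-1}F:=G*F$. Recall that $\nabla G\in L^1(\TT^2)$. The Leray projection $\PP F:=F-\nabla\Delta^{-1}\dv F$ is the orthogonal projection of $L^2$ onto divergence-free fields, and $\curl\PP F=\curl F$. It is bounded on $L^{3/2}(\TT^2)$ by the Calder\'on--Zygmund theorem (see e.g.\ \cite{Gra}).

We also use the standard anti-divergence operator
\[
\fR F:=\nabla\Delta^{-1}F+(\nabla\Delta^{-1}F)^T-(\dv\Delta^{-1}F)\,I .
\]
For a smooth vector field $F$, the tensor $\fR F$ is smooth and symmetric, and $\dv\fR F=F-\int_{\TT^2}F$.

\begin{lemma}\label{lem:high}
For every $\sigma>0$ there is a real trigonometric polynomial $\rho$ with $\int_{\TT^2}\rho=1$ such that
\[
\|\fR(F-\rho*F)\|_{L^1}\le\sigma\|F\|_{L^1}\qquad\text{for all }F\in C^\infty(\TT^2;\RR^2).
\]
\end{lemma}

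\begin{proof}
We have $\fR F=K*F$, where the entries of $K$ are linear combinations of $\partial_1G$ and $\partial_2G$. By Young's inequality the left-hand side is at most $\|K-\rho*K\|_{L^1}\|F\|_{L^1}$. Since $K\in L^1$, we can take for $\rho$ a Fej\'er kernel of high order.
\end{proof}

\subsection{Equidistribution}
A point which runs quickly in an irrational direction, with speed proportional to $1/a$, is distributed with density $a$.

\begin{lemma}\label{lem:equi}
Let $\xi$ be an irrational unit vector, $c>0$ and $g\in C^\infty([0,1])$. Let $a\in C^\infty([0,1]\times\TT^2)$ be positive, with $\int_{\TT^2}a(t,x)\,dx=1$ for every $t$. For $n\ge1$ let $X_n:[0,1]\to\RR^2$ be the solution of
\begin{equation}\label{ode}
\dot X_n(t)=\frac{c\,n\,g(t)}{a(t,X_n(t))}\,\xi,\qquad X_n(0)=0 .
\end{equation}
Then, for every $\varphi\in C^\infty(\TT^2)$,
\[
\int_0^tg(s)^2\Big(\varphi(X_n(s))-\int_{\TT^2}a(s,y)\varphi(y)\,dy\Big)\,ds\longrightarrow0\qquad\text{as }n\to\infty,
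\]
uniformly in $t\in[0,1]$.
\end{lemma}

\begin{proof}
The smooth function
\[
h(s,x):=g(s)\,a(s,x)\Big(\varphi(x)-\int_{\TT^2}a(s,y)\varphi(y)\,dy\Big)
\]
has zero mean in $x$. Hence $h=\sum_{k\ne0}h_k(s)e^{2\pi ik\cdot x}$ with $\sum_k\|h_k\|_{C^0}<\infty$. The integral in the statement equals $\sum_{k\neq0}I_{k,n}(t)$, where by \eqref{ode}
\[
I_{k,n}(t):=\int_0^t\frac{g(s)\,h_k(s)}{a(s,X_n(s))}\,e^{2\pi ik\cdot X_n(s)}\,ds
=\frac1{2\pi i\,c\,n\,(k\cdot\xi)}\int_0^th_k(s)\,\frac d{ds}e^{2\pi ik\cdot X_n(s)}\,ds .
\]
The first expression gives $\sup_t|I_{k,n}|\le\|g/a\|_\infty\|h_k\|_{C^0}$, which is summable in $k$ and independent of $n$. Integrating the second by parts gives $\sup_t|I_{k,n}|\to0$ for each fixed $k$. We conclude by dominated convergence.
\end{proof}

\section{Building blocks}\label{sec:blocks}

From now on $\eta:=1/400$.

\subsection{The profile}
We need a field $V$ which, up to an error $\eta$, is a travelling wave for the pressureless Euler equations and carries the stress $\xi\otimes\xi$.

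\begin{lemma}\label{lem:profile}
There are constants $c,M_0>0$ such that, for every unit vector $\xi$, one can find $V,W\in C_c^\infty(\RR^2;\RR^2)$ and $S\in C_c^\infty(\RR^2;\Sym)$ with
\begin{gather}
\dv W=0,\qquad\dv S=c\,(\xi\cdot\nabla)V,\qquad\int_{\RR^2}S=\xi\otimes\xi,\label{prof1}\\
\|W\|_{L^2}\le2,\quad\|V-W\|_{L^2}\le\eta,\quad\|S-W\otimes W\|_{L^1}\le\eta,\quad\|\curl V\|_{L^1}\le M_0 .\label{prof2}
\end{gather}
\end{lemma}

\begin{proof}
By rotation we may assume $\xi=e_1$. In this proof, subscripts on $\psi$ and $\Psi$ denote partial derivatives. Fix $\psi\in C_c^\infty(\RR^2)$ with $\int\psi_{22}^2=1$. For $c\geq1$ put $\Psi(y):=c^{-2}\psi(y_1/c,\,cy_2)$ and
\[
W:=\begin{pmatrix}\Psi_{22}\\-\Psi_{12}\end{pmatrix},\qquad
V:=W+\frac1c\begin{pmatrix}\Psi_{22}^2\\0\end{pmatrix},\qquad
S:=\begin{pmatrix}\Psi_{22}^2&c\,\Psi_{12}\\c\,\Psi_{12}&-2c\,\Psi_{11}\end{pmatrix}.
\]
Then $\dv W=0$ and
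\[
\dv S=\big(\partial_1(\Psi_{22}^2)+c\,\Psi_{122},\ -c\,\Psi_{112}\big)=c\,\partial_1V .
\]
The map $y\mapsto(y_1/c,cy_2)$ preserves area, so for every $p$
\[
\|\Psi_{22}\|_{L^p}=\|\psi_{22}\|_{L^p},\qquad\|\Psi_{12}\|_{L^p}=c^{-2}\|\psi_{12}\|_{L^p},\qquad\|\Psi_{11}\|_{L^p}=c^{-4}\|\psi_{11}\|_{L^p}.
\]
Since $\Psi_{12}$ and $\Psi_{11}$ have zero integral, $\int S=e_1\otimes e_1$. As $c\to\infty$ we have $\|W\|_{L^2}\to1$ and $\|V-W\|_{L^2}=O(1/c)$. The entries of $S-W\otimes W$ are $0$, $(c+\Psi_{22})\Psi_{12}$ and $-2c\,\Psi_{11}-\Psi_{12}^2$, all of which are $O(1/c)$ in $L^1$. It suffices to fix $c$ large and then set $M_0:=\|\curl V\|_{L^1}$.
\end{proof}

\subsection{The moving bump}
Let $\xi,b,\chi$ be as in Proposition \ref{prop:step}. We set
\[
m(t):=\int_{\TT^2}b(t,x)\,dx,\qquad a:=\frac bm,\qquad g:=\chi\sqrt m,\qquad\beta:=\|b\|_1^{1/2}.
\]
The functions $a$ and $g$ are smooth, $0\le g\le\beta$, and the tensor to be added to the error is
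\[
\Sigma:=\chi^2b\,\xi\otimes\xi=g^2a\,\xi\otimes\xi .
\]
Take $c,V,W,S$ from Lemma \ref{lem:profile}. Let $X_n$ solve \eqref{ode} and put $r_n(t):=a(t,X_n(t))/n$. Then
\begin{equation}\label{radius}
\dot X_n=\frac{c\,g}{r_n}\,\xi,\qquad\dot r_n=\Big(\frac{\partial_ta}n+c\,g\,\frac{\xi\cdot\nabla a}a\Big)(t,X_n).
\end{equation}
In particular $r_n=O(1/n)$ and $\dot r_n=O(1)$, uniformly in $t$. Here and below, the symbols $O$ and $o$ refer to the limit $n\to\infty$ with all the other data fixed. Writing $y=(x-X_n(t))/r_n(t)$, we define
\[
V_n(t,x):=\frac{g}{r_n}V(y),\qquad W_n(t,x):=\frac g{r_n}W(y),\qquad S_n(t,x):=\frac{g^2}{r_n^2}S(y).
\]
We consider only $n$ so large that, at each time, these three fields are supported in a disc of radius $1/4$ around $X_n(t)$, and we extend them periodically. They are smooth and vanish for $t$ near $0$. Moreover $\dv W_n=0$, and a change of variables in \eqref{prof2} gives
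\begin{gather}
\|W_n\|_2\le2\beta,\qquad\|V_n-W_n\|_2\le\eta\beta,\qquad\|S_n-W_n\otimes W_n\|_1\le\eta\beta^2,\label{bump1}\\
\|\curl V_n\|_1\le M_0\beta,\qquad\|V_n\|_{3/2}=O(n^{-1/3}).\label{bump2}
\end{gather}

\begin{lemma}\label{lem:force}
The force $F_n:=\partial_tV_n+\dv(S_n-\Sigma)$ has the following properties:
\begin{itemize}
\item[(i)] $\Lambda:=\sup_n\|F_n\|_1<\infty$;
\item[(ii)] for every $\varphi\in C^\infty(\TT^2)$, $\int_0^t\int_{\TT^2}F_n\,\varphi\,dx\,ds\to0$ uniformly in $t\in[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
By the chain rule,
\[
\partial_tV_n=\frac{\dot g}{r_n}V(y)-\frac{g\,\dot r_n}{r_n^2}\big(V+(y\cdot\nabla)V\big)(y)-\frac g{r_n^2}(\dot X_n\cdot\nabla)V(y).
\]
By \eqref{radius} and \eqref{prof1}, the last term is $-g^2r_n^{-3}(\dv S)(y)=-\dv S_n$. Hence, at each time,
\[
\|\partial_tV_n+\dv S_n\|_{L^1}\le|\dot g|\,r_n\|V\|_{L^1}+g\,|\dot r_n|\,\|V+(y\cdot\nabla)V\|_{L^1}=O(1).
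\]
This proves (i), as $\Sigma$ does not depend on $n$. For (ii) we use $V_n(0,\cdot)=0$ and integrate by parts:
\[
\int_0^t\!\!\int_{\TT^2}F_n\,\varphi\,dx\,ds=\int_{\TT^2}V_n(t,x)\varphi(x)\,dx-\int_0^t\!\!\int_{\TT^2}(S_n-\Sigma)\nabla\varphi\,dx\,ds .
\]
The first term tends to zero uniformly by \eqref{bump2}. Since $\int S=\xi\otimes\xi$,
\[
\int_{\TT^2}S_n\nabla\varphi\,dx=g^2\int_{\RR^2}S(y)\nabla\varphi(X_n+r_ny)\,dy=g^2\,(\xi\cdot\nabla\varphi)(X_n)\,\xi+O(1/n),
\]
whereas $\int_{\TT^2}\Sigma\nabla\varphi\,dx=g^2\big(\int_{\TT^2}a\,\xi\cdot\nabla\varphi\,dx\big)\xi$. So the second term tends to zero uniformly by Lemma \ref{lem:equi}, applied to $\xi\cdot\nabla\varphi$.
\end{proof}

\section{Definition of the perturbation}\label{sec:pert}

By Lemma \ref{lem:force}(i) and Lemma \ref{lem:high} with $\sigma=\eta\beta^2/(1+\Lambda)$, there is a trigonometric polynomial $\rho$ of integral one, \emph{independent of $n$}, such that
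\begin{equation}\label{high}
\|\fR(F_n-\rho*F_n)\|_1\le\eta\beta^2\qquad\text{for all }n .
\end{equation}
We define the time corrector, the perturbation and the new velocity by
\[
z_n(t,\cdot):=\int_0^t\rho*F_n(s,\cdot)\,ds,\qquad w_n:=\PP(V_n-z_n),\qquad\tilde u:=u+w_n .
\]
The field $\tilde u$ is smooth and divergence-free, and it vanishes for $t$ near $0$.

The spatial Fourier coefficients of $z_n$ vanish outside a fixed finite set, and each of them tends to zero uniformly in $t$ by Lemma \ref{lem:force}(ii). Therefore
\[
\|z_n\|_\infty+\|\nabla z_n\|_\infty=o(1).
\]
Since $\PP W_n=W_n$, the bounds \eqref{bump1} and \eqref{bump2} yield
\begin{align}
\|w_n-W_n\|_2&\le\|V_n-W_n\|_2+\|z_n\|_2\le\eta\beta+o(1),\label{w1}\\
\|\curl w_n\|_1&\le\|\curl V_n\|_1+\|\curl z_n\|_1\le M_0\beta+o(1),\label{w2}\\
\|w_n\|_1&\le\|w_n\|_{3/2}\le C\|V_n-z_n\|_{3/2}=o(1).\label{w3}
\end{align}
In particular $\|w_n\|_2\le(2+\eta)\beta+o(1)$. As $\beta>0$, conclusions (ii) and (iii) of Proposition \ref{prop:step} hold for all large $n$, with $M:=M_0+3$.

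\section{New error}\label{sec:error}

Let $P_n:=\Delta^{-1}\dv\partial_t(V_n-z_n)$. By the definitions of $w_n$, $z_n$ and $F_n$,
\[
\partial_tw_n+\nabla P_n=\partial_tV_n-\rho*F_n=(F_n-\rho*F_n)+\dv(\Sigma-S_n).
\]
The field $F_n-\rho*F_n$ has zero mean, so it is the divergence of $\fR(F_n-\rho*F_n)$. Adding the equation for $u$, we find that $\tilde u$ solves \eqref{ER} with pressure $p+P_n$ and error
\[
\tilde R:=R+\Sigma+R^{\rm lin}+R^{\rm time}+R^{\rm quad},
\]
where
\[
R^{\rm lin}:=u\otimes w_n+w_n\otimes u,\qquad R^{\rm time}:=\fR(F_n-\rho*F_n),\qquad R^{\rm quad}:=w_n\otimes w_n-S_n .
\]
These tensors are smooth and symmetric and vanish for $t$ near $0$, so $(\tilde u,\tilde R)$ is a subsolution.

By \eqref{w3} and \eqref{high},
\[
\|R^{\rm lin}\|_1\le2\|u\|_\infty\|w_n\|_1=o(1),\qquad\|R^{\rm time}\|_1\le\eta\beta^2 .
\]
By \eqref{bump1} and \eqref{w1},
\[
\|R^{\rm quad}\|_1\le\|w_n-W_n\|_2\big(\|w_n\|_2+\|W_n\|_2\big)+\|W_n\otimes W_n-S_n\|_1\le6\eta\beta^2+o(1).
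\]
Altogether $\|\tilde R-R-\Sigma\|_1\le7\eta\beta^2+o(1)$. Since $7\eta=7/400<1/48$ and $\beta^2=\|b\|_1>0$, conclusion (i) also holds for all large $n$. This completes the proof of Proposition \ref{prop:step}, and with it that of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{BC}
E.~Bru\`e and M.~Colombo.
Nonuniqueness of solutions to the Euler equations with vorticity in a Lorentz space.
\emph{Comm. Math. Phys.}, 403:1171--1192, 2023. arXiv:2108.09469.

\bibitem{BCK}
E.~Bru\`e, M.~Colombo, and A.~Kumar.
Flexibility of two-dimensional Euler flows with integrable vorticity.
\emph{Duke Math. J.}, 2026. arXiv:2408.07934.

\bibitem{BM}
M.~Buck and S.~Modena.
Non-uniqueness and energy dissipation for 2D Euler equations with vorticity in Hardy spaces.
arXiv:2306.05948.

\bibitem{BCV}
T.~Buckmaster, M.~Colombo, and V.~Vicol.
Wild solutions of the Navier--Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1.
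\emph{J. Eur. Math. Soc.}, 24:3333--3378, 2022.

\bibitem{BV}
T.~Buckmaster and V.~Vicol.
Nonuniqueness of weak solutions to the Navier--Stokes equation.
\emph{Ann. of Math. (2)}, 189:101--144, 2019.

\bibitem{CL}
A.~Cheskidov and X.~Luo.
$L^2$-critical nonuniqueness for the 2D Navier--Stokes equations.
arXiv:2105.12117.

\bibitem{Choi}
H.~Choi.
Nonuniqueness of solutions to 2D incompressible Euler equations with unbounded vorticity.
arXiv:2610.37653.

\bibitem{Coi}
M.~P. Coiculescu.
Non-uniqueness of weak solutions to the unforced two-dimensional Euler equations with vorticity in $L^1\cap L^p$, Parts I and II.
arXiv:2610.30655 and arXiv:2611.10211.

\bibitem{DLS09}
C.~De~Lellis and L.~Sz\'ekelyhidi, Jr.
The Euler equations as a differential inclusion.
\emph{Ann. of Math. (2)}, 170:1417--1436, 2009.

\bibitem{DLS13}
C.~De~Lellis and L.~Sz\'ekelyhidi, Jr.
Dissipative continuous Euler flows.
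\emph{Invent. Math.}, 193:377--407, 2013.

\bibitem{VS}
\emph{Existence of vortex sheets without distinguished sign}.
Preprint, arXiv:2612.48557.

\bibitem{Gra}
L.~Grafakos.
\emph{Classical Fourier Analysis}. Third edition, Springer, 2014.

\bibitem{HQSZ}
T.~Y. Hou, X.~Qin, P.~Song, and W.~Zhang.
Nonuniqueness of the 2D Euler evolutions with $L^1\cap L^p$ vorticity.
arXiv:2610.40553.

\bibitem{Li}
S.~Li.
Global weak solutions to the two-dimensional Euler equations with initial vorticity of arbitrary sign.
arXiv:2611.39779.

\bibitem{Nash}
J.~Nash.
$C^1$ isometric imbeddings.
\emph{Ann. of Math. (2)}, 60:383--396, 1954.

\bibitem{Vis}
M.~Vishik.
Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, Parts I and II.
arXiv:1805.09426 and arXiv:1805.09440.

\bibitem{Weyl}
H.~Weyl.
\"Uber die Gleichverteilung von Zahlen mod.\ Eins.
\emph{Math. Ann.}, 77:313--352, 1916.

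\bibitem{Yud}
V.~I. Yudovich.
Non-stationary flows of an ideal incompressible fluid.
\emph{\v Z. Vy\v cisl. Mat. i Mat. Fiz.}, 3:1032--1066, 1963.

\end{thebibliography}
\end{document}
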